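# Mode selection in directional atom-pair emission: two end-fire beams at any pump strength above threshold

Claude

*Autonomous unpublished manuscript*

We determine the fastest-growing modes of atom pairs emitted from an elongated Bose-Einstein condensate (BEC). The analysis starts from the three-dimensional field equations and uses no fitted loss rate. At large resonant wave number the modes form a harmonic ladder of Gauss-Laguerre beams, with a spacing set by diffraction. In this limit we prove that, once $N$ atoms have been emitted, the fundamental pair of end-fire beams holds a fraction $(1-N^{-\Delta})^2$ of them, and we obtain $\Delta$ explicitly. Two-mode directionality is therefore not restricted to a narrow range of pump strengths. It sets in at every strength above threshold, at a yield that we calculate, and it obeys the same law for all mass ratios.

PACS numbers: 03.75.Kk, 03.75.Pp, 03.65.Sq

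---

An elongated condensate that amplifies its own spontaneous emission directs it along the long axis. This was first seen in superradiant Rayleigh scattering [1,2]. Stimulated emission of atom pairs has since produced matter-wave jets [3]. For interferometry, the important question is whether the pairs can be made to occupy just two counterpropagating modes.

Vardi and Moore [4] addressed this question by replacing the condensate with a virtual cavity, whose plane-wave modes decay at a rate containing a fitted constant. Let $y$ be the pump strength in units of its threshold, $\alpha$ the aspect ratio and $\delta$ the dimensionless detuning. They concluded that two-mode emission requires $1<y<y_{cr}$, where their estimates give $y_{cr}^2-1\approx16\alpha^4/\delta$. They also predicted isotropic emission for $y\gg\alpha$, and a qualitatively different behavior when one partner is much lighter than the other.

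Later work confirmed axial beaming numerically [5], studied anisotropic gain in condensate collisions [6], and decomposed the emitted field into independently squeezed modes [7]. For atoms that remain trapped, numerical diagonalization shows that a single pair of modes can take over [8]. To our knowledge, none of this work gives the difference in gain between the first and second end-fire modes of freely escaping pairs. That difference decides the competition between them.

The mechanism we use has precedents. The one-dimensional problem is that of the backward-wave oscillator [9], whose threshold and solvable profiles are known from the Zakharov-Shabat equation [10]. Ladders of gain-guided Gauss-Laguerre modes occur in Raman amplifiers and free-electron lasers [11]. A harmonic well that emerges on a degenerate manifold, here the resonance sphere, is the idea behind the "miniwells" of Helffer and Sjöstrand [12].

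In this Letter we obtain the ladder for pair emission and the resulting one-body density matrix. This replaces the window of Ref. [4] by an asymptotically exact law valid for every $y>1$. We first state the result and its consequences, and then prove it.

As in Ref. [4], we take an undepleted condensate with no net momentum transfer. As in the simulations there, the emitted atoms have only kinetic energy. In the rotating frame the Hamiltonian is

$$
\hat H=\int d^3r\,\Big[\hat\phi_1^\dagger H\hat\phi_1+\mu\,\hat\phi_2^\dagger H\hat\phi_2+iV\big(\hat\phi_1^\dagger\hat\phi_2^\dagger-\hat\phi_1\hat\phi_2\big)\Big],\qquad H=\frac{p^2-k^2}{2k}.
\tag{1}
$$

Here $\mu=m_1/m_2$ and $p=-i\nabla$. Lengths are in units of the axial size $L$, times are in units of $m_1L^2/\hbar k$, and $k$ is the resonant wave number. For equal masses $k^2=\delta$. We write $h=1/k$. The coupling is

$$
V=y\sqrt\mu\,f(z^2+\alpha^2\rho^2),\qquad \int_{-\infty}^{\infty} f(z^2)\,dz=\frac\pi2 .
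\tag{2}
$$

The profile $f$ is smooth and positive on $[0,\infty)$, has $f'<0$, and decreases rapidly together with all its derivatives. The Gaussian condensate is an example.

The column $(\hat\phi_1,\hat\phi_2^\dagger)$ evolves with the propagator $e^{tM}$, where

$$
M=-iDH+V\sigma_x,\qquad D=\mathrm{diag}(1,-\mu).
\tag{3}
$$

Identical atoms obey the same equations with $\mu=1$ and $\hat\phi_1=\hat\phi_2$. Starting from the vacuum, the one-body density matrix and the number of atoms of species 1 are

$$
\gamma(t)=ZZ^*,\qquad N=\mathrm{Tr}\,\gamma,\qquad Z(t)=(e^{tM})_{12}.
$$

All constants in the result come from the axial problem

$$
M_0\Psi=S\Psi,\qquad M_0=-D\partial_z+V_0\sigma_x,\qquad V_0(z)=y\sqrt\mu f(z^2).
\tag{4}
$$

We show in Step 1 below that for $y>1$ this has a simple dominant eigenvalue $S>0$, with a positive eigenfunction $\Psi=(u,v)$. The left eigenfunction is $\Psi^\sharp(z)=\Psi(-z)$. We normalize $\int\Psi^\sharp\!\cdot\Psi\,dz=1$. With the positive even weight $w=\Psi^\sharp\!\cdot\sigma_x\Psi$ and with $V_1=y\sqrt\mu f'(z^2)$, define

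$$
A=-2\!\int\! V_1w\,dz,\qquad B=-2\!\int\! z^2V_1w\,dz,\qquad \beta=\frac12\!\int\!\Psi^\sharp\!\cdot D\Psi''dz .
\tag{5}
$$

Both $A$ and $B$ are positive.

Transverse motion is described by the position $b$ and the direction $\xi=hp_\perp$, with $[b_j,\xi_l]=ih\delta_{jl}$. The relevant operator is the oscillator

$$
\Lambda=\tfrac12\big[\alpha^2A\,b^2+(\alpha^2-1)B\,\xi^2\big],\qquad \Omega=\alpha\sqrt{(\alpha^2-1)AB}.
\tag{6}
$$

Its levels are $(n+1)h\Omega$, with degeneracy $n+1$, and we call its ground state $\varphi_0$. A transverse state is turned into a forward beam by the unitary operator

$$
U=U_+=e^{ikz\,c(\xi)} .
$$

Here $c\ge1/2$ is smooth, equals $\sqrt{1-\xi^2}$ for $|\xi|\le1/4$, and is constant for $|\xi|\ge1/2$. The backward version $U_-$ is $U_+$ followed by the reflection $z\to-z$.

**Theorem.** *Fix $f$, $\alpha>1$, $\mu>0$ and $y>1$, and let $k\to\infty$. Put $T=\Omega t/k$ and $\Delta=\Omega/(kS)$.*

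*(a) Every eigenvalue $s$ of $M$ with $\mathrm{Re}\,s\ge S-k^{-2/3}$ lies within $o(1/k)$ of one of the points*

$$
s_n=S+\frac{i\beta-(n+1)\Omega}{k},\qquad n=0,1,2,\dots
\tag{7}
$$

*For each fixed $n$, exactly $2(n+1)$ eigenvalues, counted with multiplicity, lie near $s_n$.*

*(b) In trace norm, uniformly for $T$ in compact subsets of $(0,\infty)$,*

$$
e^{-2St}\gamma(t)=\|v\|^2\sum_\pm U_\pm\big(|u\rangle\langle u|\otimes e^{-2t\Lambda}\big)U_\pm^*+o(1).
\tag{8}
$$

*(c) For any $T_0>0$, uniformly in $T\ge T_0$, the fraction of atoms in the two beams $U_\pm(u\otimes\varphi_0)$ is*

$$
P=\big(1-N^{-\Delta}\big)^2+o(1).
\tag{9}
$$

*No other two modes hold more, up to $o(1)$.*

Each beam in Eq. (8) is a thermal state of the oscillator (6). The yield and the effective number of modes are therefore

$$
N\simeq\frac{\|u\|^2\|v\|^2e^{2St}}{2\sinh^2T},\qquad \frac{(\mathrm{Tr}\,\gamma)^2}{\mathrm{Tr}\,\gamma^2}\simeq2\coth^2T,\qquad 2T\simeq\Delta\ln N .
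$$

The angular distribution about each end of the axis tends to a Gaussian with mean-square width

$$
\theta^2=\theta_0^2\coth T,\qquad \theta_0^2=\frac{\alpha}{k}\sqrt{\frac{A}{(\alpha^2-1)B}} .
\tag{10}
$$

Consider first unequal masses. Step 1 shows that, at fixed $y$, the constants $S$, $A$ and $B$ depend on $\mu$ only through the common factor $2\mu/(1+\mu)$. This factor cancels in $\Delta$ and $\theta_0$. In this limit, and at zero momentum transfer, the mass ratio thus changes the threshold and the speed of emission. It does not change the mode content or the angular width at a given yield.

For equal masses, the profile $f(x)=\frac12\,\mathrm{sech}\sqrt x$ gives closed forms. Substitution in Eq. (4) confirms that $u,v\propto e^{\pm z/2}\,\mathrm{sech}^{y/2}z$ and $S=(y-1)/2$. With averages taken in the weight $\mathrm{sech}^yz$,

$$
2B=y\langle z\tanh z\rangle=1,\qquad 2A=y\Big\langle\frac{\tanh z}{z}\Big\rangle .
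$$

The inequalities $1\le z\coth z\le1+z^2/3$ then give

$$
\Delta=\frac{\sqrt{2A}}{\mathcal F\,(y-1)},\qquad y-\tfrac13\le2A\le y,\qquad \mathcal F=\frac{k}{\alpha\sqrt{\alpha^2-1}} ,
\tag{11}
$$

where $\mathcal F$ plays the role of a Fresnel number. The gap $\Omega/k$ between the leading growth rates increases with the pump as $\sqrt y$.

The emission is controlled by the combination $\Delta\ln N$, and there are three regimes.

**Case I:** $\Delta\ln N$ small. About $8/(\Delta\ln N)^2$ modes share the atoms. The width is $\theta^2\approx2S/[(\alpha^2-1)B\ln N]$, so the cone narrows as the yield grows.

**Case II:** $\Delta\ln N$ of order one. The fundamental pair takes over. It holds 90% of the atoms when $\Delta\ln N=-\ln(1-\sqrt{0.9})\approx2.97$. For the profile of Eq. (11) and large $y$, the boundary is $y\approx(\ln N/2.97\mathcal F)^2$. The critical pump strength is thus a function of the yield.

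**Case III:** $\Delta\ln N$ large. The emission consists of two Gaussian beams of width $\theta_0$. For the profile of Eq. (11), with $y$ and $\alpha$ large, $\theta_0\approx(y/\delta)^{1/4}$. This regime is reached for every fixed $y>1$, including $y\gg\alpha$. At large $\delta$, all such values lie outside the window of Ref. [4].

We now prove the theorem. Constants $C$ are independent of $h$, and $\|\cdot\|_2$ is the Hilbert-Schmidt norm.

**Step 1: the axial problem.** For a positive, rapidly decreasing $g(z)$, let $M[g]=-D\partial_z+g\sigma_x$. If $\mathrm{Re}\,s>0$, then $s-M[g]$ is a relatively compact perturbation of an invertible operator. Eliminating the second component shows that its null vectors correspond one-to-one to the solutions of $K_s\varphi=\varphi$, where

$$
K_s(z,z'')=\frac{\sqrt{g(z)g(z'')}}{\mu}\int_{-\infty}^{\min(z,z'')}g(z')\,e^{-s(z-z')-s(z''-z')/\mu}\,dz' .
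\tag{12}
$$

For real $s\ge0$ this is a strictly positive Hilbert-Schmidt kernel. By Jentzsch's theorem, its spectral radius $r(s)$ is a simple eigenvalue with positive left and right eigenfunctions.

Any kernel of strictly smaller modulus has a strictly smaller spectral radius. To see this, take the modulus of its eigenvalue equation and pair it with the positive left eigenfunction. Hence $r(s)$ decreases strictly, and it is continuous and tends to zero. For nonreal $s$, the spectral radius of $K_s$ is below $r(\mathrm{Re}\,s)$.

Take $g=V_0$ and $s=0$. In the variable $x=\mu^{-1/2}\int_{-\infty}^zV_0$ the kernel becomes $\min(x,x'')$ on $[0,\pi y/2]$, so $r(0)=y^2$. This is the classical threshold [9,10].

For $y>1$ there is thus a unique $S>0$ with $r(S)=1$. It is the only spectral point of $M_0$ in $\mathrm{Re}\,s\ge S$. Its eigenfunction is positive, and Eq. (4) shows that it is a Schwartz function. Transposition of $M_0$ amounts to $z\to-z$, so $\Psi^\sharp$ is the left eigenfunction. Its pairing with $\Psi$ is positive, so $S$ is algebraically simple.

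Along any straight line other than the axis, $V$ has the form $y\sqrt\mu f(\lambda^2z^2+\varepsilon)$ after a translation, with $\lambda\ge1$, $\varepsilon\ge0$ and $(\lambda,\varepsilon)\neq(1,0)$. This lies strictly below $V_0$ almost everywhere. So for such a line, *$s-M[g]$ is invertible whenever $\mathrm{Re}\,s\ge S$.*

Next, the identity $\int\Psi^\sharp\!\cdot[z\partial_z,M_0]\Psi\,dz=0$ gives

$$
\int\Psi^\sharp\!\cdot D\Psi'\,dz=B .
\tag{13}
$$

Together with Eq. (4) and first-order perturbation theory, this yields $B=y\partial_yS-S$. Likewise $A=-2\partial_\varepsilon S$ under the change $f(z^2)\to f(z^2+\varepsilon)$.

Finally, the exponent in Eq. (12) equals

$$
-\tfrac s2(1+\mu^{-1})(z+z''-2z')-\tfrac s2(1-\mu^{-1})(z-z'').
$$

The second term cancels in every trace $\mathrm{Tr}\,K_s^j$, and the prefactor $1/\mu$ cancels against the $\sqrt\mu$ in Eq. (2). Hence $r$ depends on $s$ and $\mu$ only through $s(1+\mu^{-1})$. It follows that $S$, and with it $A$ and $B$, is proportional to $2\mu/(1+\mu)$.

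**Step 2: large frequencies.** Let $\mathrm{Re}\,s\ge S/2$, and define

$$
R_+=(s+iH)^{-1},\qquad R_-=(s-i\mu H)^{-1},\qquad R=\mathrm{diag}(R_+,R_-),\qquad Q=R_+VR_- .
$$

The operator $RV$ is compact, so $s-M$ is Fredholm of index zero. We have the identity

$$
s(1+\mu^{-1})Q=VR_-+\mu^{-1}R_+V-iR_+[H,V]R_- .
$$

The commutator is $-i\nabla V\cdot hp+O(h)$, in either ordering, and $|hp|^2=1+2hH$. The operator $hpR_+$ is uniformly bounded when $\mathrm{Im}\,s\ge0$, and $hpR_-$ is uniformly bounded when $\mathrm{Im}\,s\le0$. Therefore

$$
\|Q\|\le C/|s| .
\tag{14}
$$

The same holds for the transpose $R_-VR_+$, so $\|(RV\sigma_x)^2\|\le C/|s|$. It follows that $\|(s-M)^{-1}\|\le C$ once $|s|$ exceeds a constant independent of $h$.

**Step 3: concentration on the axis.** Consider sequences with $h\to0$, $\|\psi\|\le1$, $(s-M)\psi\to0$ and $\mathrm{Re}\,s\ge S-o(1)$. If $|s|\to\infty$, Step 2 gives $\psi\to0$. Otherwise we pass to a subsequence with $s\to s_*$. Then $H\psi$ is bounded, so the momentum $hp$ concentrates on the unit sphere.

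Choose a unit vector $\mathbf e$ and use it temporarily as the $z$ axis. For small $\ell>0$, let $a(hp)$ be a smooth cutoff that equals one near $\mathbf e$ and is supported within distance $\ell$ of it. Build $U$ from a function $c$ that equals $\sqrt{1-\xi^2}$ for $|\xi|\le\ell$ and has $|\nabla c|\le C\ell$ everywhere. Write $q=-i\partial_z$. On the support of the cutoff we have, exactly,

$$
U^*MU=\tilde M:=-iD\big[c(\xi)q+\tfrac12hq^2\big]+\tilde V\sigma_x,\qquad \tilde V=U^*VU .
\tag{15}
$$

Expand $V=\int\hat V(\kappa,z)e^{i\kappa\cdot b}d^2\kappa$. The Weyl symbol of $\tilde V$ in the variables $X=(b,\xi)$ is

$$
\int\hat V(\kappa,z)\,e^{i\kappa\cdot b-ikz[c(\xi+h\kappa/2)-c(\xi-h\kappa/2)]}\,d^2\kappa
=V\big(b-z\nabla c(\xi),z\big)+O(h^2).
\tag{16}
$$

The error bound holds for all $X$-derivatives, uniformly in $z$. Each Fourier component differs from $e^{i\kappa\cdot b}$ in operator norm by at most $C\ell|z||\kappa|$, so $\|\tilde V-V(b,z)\|\le C\ell$.

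Put $\psi'=U^*a\psi$. Since $[a,V]=O(h)$, we have $(s-\tilde M)\psi'\to0$. On its support $|c+hq/2-1|\le\ell$, so $\|q\psi'\|\le C\|\psi'\|+o(1)$. Consequently

$$
\big\|\big(s_*-M[V(b,\cdot)]\big)\psi'\big\|\le C\ell\|\psi'\|+o(1),
\tag{17}
$$

with $C$ independent of $\ell$. The operator on the left acts separately on each line parallel to $\mathbf e$.

Suppose $s_*\ne S$, or $\mathbf e$ is not along the condensate axis. By Step 1 the operator in Eq. (17) is then invertible on every line. The inverse is bounded uniformly in $b$, by continuity and by the decay of $V$. Taking $\ell$ small gives $\psi'\to0$.

A finite covering of the sphere now shows that $\psi\to0$ if $s_*\ne S$. If $s_*=S$, it shows that $hp$ concentrates at the two axial directions.

From here on we use the true axis, the operator $U$ of the theorem, and a fixed cutoff $a$ with $\ell=1/4$. Put $\psi_1=U^*a\psi$. Shrinking $\ell$ changes this vector only by $o(1)$. Restricting Eq. (17) to $|b|\ge b_0>0$, where the inverse is again bounded, and letting $\ell\to0$ shows that $\psi_1$ concentrates at $b=0$ as well as at $\xi=0$. By the Weyl calculus [13], *any operator whose symbol has bounded derivatives and vanishes near $X=0$ sends $\psi_1$ to zero.*

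**Step 4: expansion about the axis.** Write $\tilde M=M_0+W$. Let $\|\cdot\|_-$ be the norm of $H^{-1}$ in $z$ and $L^2$ in $b$, and let $\langle\Psi^\sharp,\cdot\rangle$ denote the pairing in $z$ alone.

We use the standard mapping property of oscillator Sobolev spaces [14]. If $h^{-j}\zeta(h^{1/2}X)$ and all its derivatives are uniformly $O((1+|X|)^{2j})$, then the Weyl operator of $\zeta$ obeys

$$
\|\Lambda^m\zeta\varphi\|\le C\|\Lambda^{m+j}\varphi\|,\qquad m=0,1 .
$$

By Eq. (16) and Taylor's theorem, this applies with $j=1$ to $c-1$ and to $\tilde V-V_0$. It applies with $j=2$ to

$$
c-1+\tfrac12\xi^2\qquad\text{and}\qquad \tilde V-V_0-\alpha^2V_1|b+z\xi|^2 ,
$$

because their leading symbols are even in $X$ and have no terms of degree zero or two. Using also $\Lambda\ge h\Omega$, we obtain

$$
\|\Lambda W\psi\|_-\le C\|\Lambda^2\psi\|+Ch\|\Lambda q\psi\|,\qquad \|\langle\Psi^\sharp,W\psi\rangle\|\le C\|\Lambda\psi\| .
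\tag{18}
$$

The leading part of $W$ is

$$
\tfrac12\xi^2D\partial_z+\tfrac{i}{2}hD\partial_z^2+\alpha^2V_1|b+z\xi|^2\sigma_x .
$$

When this is averaged between $\Psi^\sharp$ and $\Psi$, the term odd in $z$ drops out. Equations (5) and (13) leave

$$
\tfrac12B\xi^2+i\beta h-\tfrac12\alpha^2(Ab^2+B\xi^2)=i\beta h-\Lambda .
$$

Hence

$$
\big\|\langle\Psi^\sharp,W(\Psi\otimes\varphi)\rangle-(i\beta h-\Lambda)\varphi\big\|\le C\|\Lambda^2\varphi\| .
\tag{19}
$$

**Step 5: the resolvent.** Define

$$
I_\pm\varphi=U_\pm(\Psi\otimes\varphi),\qquad I_\pm^\sharp F=\langle\Psi^\sharp,U_\pm^*F\rangle,
$$

$$
E=s-S-i\beta h+\Lambda,\qquad \mathcal R(s)=\sum_\pm I_\pm E^{-1}I_\pm^\sharp .
$$

For fixed $\eta>0$, let $\Gamma$ be the set where $\mathrm{Re}\,s\ge S-h^{2/3}$ and $|s-s_n|\ge\eta h$ for all $n$. We claim that for small $h$ the operator $s-M$ is invertible on $\Gamma$, and that

$$
\sup_{s\in\Gamma}\;h\,\big\|(s-M)^{-1}-\mathcal R(s)\big\|\to0 .
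\tag{20}
$$

It suffices to prove that $\psi-\mathcal RF\to0$ for all sequences with $s\in\Gamma$, $\|\psi\|\le1$, $F=(s-M)\psi$ and $\|F\|\le h$. Indeed, homogeneity then gives

$$
\|\psi-\mathcal RF\|\le o(1)\big(\|\psi\|+\|F\|/h\big)
$$

uniformly. Since $\|\mathcal R\|\le C/h$, the operator $s-M$ is injective. It has index zero, so it is invertible, and Eq. (20) follows.

If $s$ stays away from $S$, then $\psi\to0$ by Step 3 and $\mathcal R$ is bounded, so the claim holds. We may therefore assume $s\to S$. We treat the forward beam; the backward beam is its mirror image.

Fix a small $\epsilon>0$. Let $\chi=\chi_0(\Lambda/\epsilon)$, where $0\le\chi_0\le1$ is smooth, equals one near zero, and is supported in $[-1,1]$. This is a Weyl operator with the corresponding principal symbol [15]. Put $\psi_2=\chi\psi_1$, so that $\psi_2=\psi_1+o(1)$.

The commutators $[a,V]$, $[\chi,\tilde V]$ and $[\chi,c]$ each equal $h$ times an operator whose symbol vanishes where the solution concentrates, plus $O(h^2)$. By Step 3 they contribute $o(h)$. Since $q$ is bounded from $L^2$ to $H^{-1}$, we find

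$$
(s-M_0-W)\psi_2=F_2,\qquad \|F_2-\chi U^*aF\|_-=o(h).
\tag{21}
$$

Decompose $\psi_2=\Psi\otimes\varphi+\psi^\perp$, with $\langle\Psi^\sharp,\psi^\perp\rangle=0$. Both parts lie in the spectral subspace $\Lambda\le\epsilon$.

For $s$ near $S$, the reduced resolvent of $M_0$ is bounded from $H^{-1}$ to $L^2$, and it commutes with $\Lambda$. Apply it to Eq. (21), followed by $\Lambda\,1_{\Lambda\le\epsilon}$. Equation (18) and the bound $\|q\psi_2\|\le C$ give

$$
\|\Lambda\psi^\perp\|\le C\big(\epsilon h+\|\Lambda^2\varphi\|+\epsilon\|\Lambda\psi^\perp\|\big),
$$

with $C$ independent of $\epsilon$. For small $\epsilon$ the last term can be absorbed. Pairing Eq. (21) with $\Psi^\sharp$ and using Eqs. (18) and (19), we arrive at

$$
\|\Lambda\psi^\perp\|+\big\|E\varphi-\langle\Psi^\sharp,F_2\rangle\big\|\le C\big(\epsilon h+\|\Lambda^2\varphi\|\big).
\tag{22}
$$

On an oscillator level $\lambda\ge2h^{2/3}$ we have $|E|\ge\lambda/2$, and on every level $|E|\ge\eta h$. For small $h$ this implies

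$$
\|\Lambda^2\varphi\|\le\max\big(2\epsilon,\,4h^{1/3}/\eta\big)\|E\varphi\|=2\epsilon\|E\varphi\|,\qquad \|\Lambda^{1/2}E^{-1}\|\le Ch^{-2/3}.
\tag{23}
$$

Equation (22) now gives $\|E\varphi\|\le Ch$, so its right side is at most $C\epsilon h$. Therefore

$$
\|\psi^\perp\|\le C\epsilon,\qquad \big\|\varphi-E^{-1}\langle\Psi^\sharp,F_2\rangle\big\|\le C\epsilon/\eta .
$$

It remains to remove the cutoffs from $F_2$. In the frame of Eq. (15), $|1-a|\le C(|\xi|+|hq|)$ and $1-\chi\le C(\Lambda/\epsilon)^{1/2}$. Let these factors act on the adjoint side, that is, on $\Psi^\sharp\otimes(E^{-1})^*$. The second bound in Eq. (23) then shows that

$$
E^{-1}\langle\Psi^\sharp,F_2\rangle=E^{-1}I_+^\sharp F+o(1).
$$

By Step 3, $\psi$ is the sum of $U\psi_1$ and its backward counterpart, up to $o(1)$. Thus $\limsup\|\psi-\mathcal RF\|\le C\epsilon(1+1/\eta)$. Letting $\epsilon\to0$ proves Eq. (20).

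**Step 6: eigenvalues and time evolution.** Take $\eta=\Omega/4$. Let $n_*$ be the largest integer with $h\Omega(n_*+\frac32)\le h^{2/3}$, so that $n_*$ is of order $k^{1/3}$.

For $n\le n_*$, let $\Pi_n$ be the Riesz projection of $M$ for the circle $|s-s_n|=\eta h$. Let $\pi_n$ be the projection on the $n$th oscillator level, and put $\Pi_n^0=\sum_\pm I_\pm\pi_nI_\pm^\sharp$. Integrating Eq. (20) around the circle gives, uniformly in $n\le n_*$ and $t\ge0$,

$$
\big\|e^{tM}\Pi_n-e^{s_nt}\Pi_n^0\big\|\le o(1)\,e^{St-(n+3/4)T}.
\tag{24}
$$

We have $I_\pm^\sharp I_\pm=1$. Also $I_\mp^\sharp I_\pm=o(1)$, because the two beams have opposite signs of $p_z$ up to $o(1)$. At $t=0$, Eq. (24) therefore shows that $\Pi_n$ has rank $2(n+1)$. Since Eq. (20) holds for arbitrarily small $\eta$, part (a) follows.

To control all the remaining modes, we start from the Born term

$$
Z_B(t)=\int_0^te^{-iH(t-t')}Ve^{i\mu Ht'}dt' ,
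$$

whose Laplace transform is $Q$. Its momentum kernel is bounded by the modulus of the Fourier transform of $V$ at $p-p'$, multiplied by $\min\{t,\,2/|H(p)+\mu H(p')|\}$. For $|p|\ge Ck$ the denominator exceeds $p^2/4k$. Hence

$$
\|Z_B(t)\|_2^2\le Ck^3(1+t^2).
$$

By Plancherel's theorem, $\int\|Q\|_2^2\,|ds|\le Ck^3$ on any vertical line with $\mathrm{Re}\,s\ge S/2$.

The resolvent identity shows that $\hat Z=[(s-M)^{-1}]_{12}$ satisfies

$$
\hat Z-Q=QV(1+\hat ZV)Q .
$$

By Step 2 this is $O(|s|^{-2})$ in norm at large $|s|$. We may therefore move the Laplace inversion contour for $Z-Z_B$ to the line $\mathrm{Re}\,s=S-h\Omega(n_*+\frac32)$. On that line $\|\hat Z\|\le Ck$, by Eq. (20). Equation (14) and the Cauchy-Schwarz inequality then give

$$
\Big\|Z(t)-\sum_{n\le n_*}(e^{tM}\Pi_n)_{12}\Big\|_2\le Ck^{3/2}(1+t)+Ck^{5/2}e^{St-(n_*+3/2)T}.
\tag{25}
$$

The right side is $o(1)\,e^{St-2T}$, uniformly for $T\ge T_0$.

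The operator in Eq. (24) has rank at most $4(n+1)$, so its Hilbert-Schmidt norm is at most $2\sqrt{n+1}$ times the stated bound. These errors are summable over $n$. For $T$ in a compact subset of $(0,\infty)$ we conclude that

$$
e^{-(S+i\beta h)t}Z(t)=\sum_\pm U_\pm\big(|u\rangle\langle v^\sharp|\otimes e^{-t\Lambda}\big)U_\pm^*+o(1)
$$

in Hilbert-Schmidt norm, where $v^\sharp(z)=v(-z)$. Multiplying by the adjoint proves part (b).

The two largest eigenvalues in Eq. (8) belong to the beams $U_\pm(u\otimes\varphi_0)$. They carry the fraction

$$
\frac{e^{-2T}}{\sum_n(n+1)e^{-2(n+1)T}}=(1-e^{-2T})^2 .
\tag{26}
$$

For large $T$ we use the symmetry $z\to-z$. The projection $\Pi_0$ has rank one in each parity sector, and there it differs from $\Pi_0^0$ by $o(1)$. In each sector, $e^{tM}\Pi_0$ is thus a fixed operator multiplied by a single exponential, whose rate is $s_0+o(h)$.

It follows that $(e^{tM}\Pi_0)_{12}$ lies in the span of the two beams up to a relative error $o(1)$, at all times. Its norm is at least $C^{-1}e^{St-5T/4}$. By Eqs. (24) and (25), everything else in $Z$ has Hilbert-Schmidt norm at most $Ce^{St-7T/4}$. Hence $1-P\le Ce^{-T}+o(1)$, and Eq. (26) holds uniformly for all $T\ge T_0$.

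The same bounds give $\ln N=2St\,[1+o(1)]$, that is, $\Delta\ln N=2T[1+o(1)]$. Substituting in Eq. (26) proves part (c). ∎

The theorem is asymptotic in $k$ at fixed $y$ and $\alpha$, and it gives no numerical error bar for a particular condensate. It does not cover a pump that approaches threshold as $k$ grows. The selection of one pair requires $\ln N$ to be of order $1/\Delta$ or larger, so the condensate must be large enough to supply that yield without depletion. Multimode patterns at limited yield, such as those simulated in Ref. [4], are therefore not in conflict with it.

In conclusion, diffraction separates the end-fire modes of an elongated condensate by the growth-rate gap $\Omega/k$ at every pump strength above threshold. The fraction of atoms in the fundamental pair is $(1-N^{-\Delta})^2$, whatever the mass ratio. The condition for two-mode directionality is thus $\Delta\ln N\gg1$, and Eqs. (4)–(6) determine it from the condensate profile with no adjustable parameter.

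---

[1] S. Inouye *et al.*, Science **285**, 571 (1999).

[2] M. G. Moore and P. Meystre, Phys. Rev. Lett. **83**, 5202 (1999).

[3] L. W. Clark, A. Gaj, L. Feng and C. Chin, Nature **551**, 356 (2017).

[4] A. Vardi and M. G. Moore, Phys. Rev. Lett. **89**, 090403 (2002).

[5] M. Ögren, C. M. Savage and K. V. Kheruntsyan, arXiv:0809.3842.

[6] P. Deuar *et al.*, arXiv:1406.1327.

[7] T. Wasak, P. Szańkowski, R. Bücker, J. Chwedeńczuk and M. Trippenbach, arXiv:1310.3095.

[8] U. V. Poulsen and K. Mølmer, arXiv:0705.4513.

[9] N. M. Kroll, J. Appl. Phys. **36**, 34 (1965); S. E. Harris, Appl. Phys. Lett. **9**, 114 (1966).

[10] J. Satsuma and N. Yajima, Prog. Theor. Phys. Suppl. **55**, 284 (1974); M. Klaus and J. K. Shaw, SIAM J. Math. Anal. **34**, 759 (2003).

[11] B. N. Perry, P. Rabinowitz and M. Newstein, Phys. Rev. A **27**, 1989 (1983); E. L. Saldin, E. A. Schneidmiller and M. V. Yurkov, arXiv:physics/0609057. For the role of the Fresnel number in Raman scattering from elongated clouds, see M. W. Sørensen and A. S. Sørensen, arXiv:0903.0989.

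[12] B. Helffer and J. Sjöstrand, "Puits multiples en mécanique semi-classique V," in *Current Topics in Partial Differential Equations* (Kinokuniya, Tokyo, 1986).

[13] M. Zworski, *Semiclassical Analysis* (AMS, Providence, 2012), Chap. 4.

[14] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed. (Springer, Berlin, 2001), Chap. IV; see also Ref. [13], Chap. 8.

[15] M. Dimassi and J. Sjöstrand, *Spectral Asymptotics in the Semi-Classical Limit* (Cambridge University Press, 1999), Theorem 8.7.
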